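\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\PIC}{\mathrm{PIC}}
\newcommand{\LPL}{\mathrm{LPL}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Consistency of the penalized pseudo-likelihood estimator\\ of the neighborhood of a Markov random field\\ without any bound on the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the estimation of the basic neighborhood of a Markov random field on $\Z^d$, with finite alphabet $A$, from one realization observed in a region $\Lambda_n$. Csiszár and Talata (2006) proved that their pseudo-Bayesian information criterion is strongly consistent when the candidate neighborhoods have radius $o(\log^{1/(2d)}|\Lambda_n|)$. They asked whether this bound can be relaxed or dropped, a question they left open even for $d=1$. We show that it can be dropped: the criterion may be minimized over all neighborhoods for which it can be computed from the data. We also find the smallest admissible penalty. If the candidates are built from $R_n$ sites and the criterion is summed over a window $W_n$, the threshold for the penalty per context is $\frac{2}{|A|^2-1}(\log R_n+\log\log|W_n|)$. Neither stationarity, mixing nor uniqueness of the Gibbs measure is assumed.
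\end{abstract}

\noindent\textbf{Keywords}: Markov random fields, pseudo-likelihood, model selection, minimal penalty, phase transition.

\section{Introduction}

A Markov random field on $\Z^d$ is described by the law of the symbol at one site given the symbols in a finite neighborhood of that site. Before this law can be fitted, the neighborhood has to be chosen, usually from a single realization. For Markov chains the corresponding problem is order estimation, and it is well understood. Csiszár and Shields \cite{CS} proved that the Bayesian information criterion is strongly consistent with no prior bound on the order. Van Handel \cite{vH} showed that penalties of order $\log\log n$ suffice when the order is allowed to grow logarithmically.

For $d\geq2$ the likelihood contains an intractable normalizing constant, and phase transitions may occur. It is then natural to penalize the pseudo-likelihood of Besag \cite{Be74,Be75} instead. Two papers are closest to ours.
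\begin{itemize}
\item Ji and Seymour \cite{JS} proved weak consistency of a penalized pseudo-likelihood criterion for choosing among finitely many models.
\item Csiszár and Talata \cite{CT} introduced the pseudo-Bayesian information criterion (PIC), which charges $|A|^{|\Gamma|}\log|\Lambda_n|$ to a candidate neighborhood $\Gamma$. They proved strong consistency, regardless of phase transitions and of stationarity, for candidates of radius $o(\log^{1/(2d)}|\Lambda_n|)$. In their concluding discussion they ask whether this bound can be relaxed to $o(\log^{1/d}|\Lambda_n|)$, or removed as in \cite{CS}, and they note that the question is open even for $d=1$.
\end{itemize}
Later work has treated related problems, such as neighborhoods that vary with the configuration \cite{LO}. To our knowledge the question of \cite{CT} has remained unanswered.

The goal of this paper is to answer it. We prove that PIC is strongly consistent with {\it no bound on the radius or on the size} of the candidates. More generally, we show that a penalty $|A|^{|\Gamma|}\lambda_n$ is consistent for every field as soon as $\lambda_n$ exceeds an explicit threshold, and that this threshold is optimal, including its constant. We do not address the cost of carrying out the minimization.

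Our starting point is the analysis of the maximum pseudo-likelihood estimator for Gibbs point processes by Coeurjolly and Drouilhet \cite{CD}. There, following Jensen and Künsch \cite{JK}, mixing assumptions are avoided because the pseudo-likelihood score of a block has mean zero given the configuration outside the block. See \cite{CJ,Deb} for other limit theorems based on this conditional centering. We need it for an unbounded number of parameters at once.

The usual way to exploit it on a lattice is the coding method of \cite{Be74}, also used in \cite{CT}: one splits the sites into classes so sparse that their $\Gamma$-contexts can be frozen. This loses a factor of order $|\Gamma|$. For the largest candidates that matter, $|\Gamma|$ is of order $\log|\Lambda_n|$, so the loss is as large as the penalty itself. We therefore use classes that are sparse only at the scale of the {\it true} neighborhood, and we let the contexts remain random. Conditional centering then bounds the pseudo-likelihood ratio by a chi-square statistic of overlapping pattern counts in an independent field. A combinatorial lemma shows that the variance of such a count is at most a constant times its mean, whatever the size and shape of the pattern.

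Section~\ref{sec-background} sets out the notation and the model. Section~\ref{sec-results} defines the criterion and states the two theorems. Section~\ref{sec-appli} applies them to the question of Csiszár and Talata. The proofs are gathered in Section~\ref{sec-proofs}.

\section{Background and notation}\label{sec-background}

\subsection{General notation}

The alphabet $A$ is finite, with $\alpha:=|A|\geq2$. Logarithms are natural. For $v\in\Z^d$, $|v|$ is the uniform norm. We order $\Z^d$ lexicographically; this order is total and invariant under translations. The relative entropy of two laws on $A$ is written $\KL(\pi\|\pi')$. Pinsker's inequality reads $\KL(\pi\|\pi')\geq\frac12\|\pi-\pi'\|_1^2$.

A {\it neighborhood} is a finite, possibly empty, set $\Gamma\subset\Z^d\setminus\{0\}$ with $\Gamma=-\Gamma$. Its radius is the largest norm of its elements, or $0$ if it is empty. For a field $X=(X_i)_{i\in\Z^d}$ and a finite set $\Gamma$, we regard $X_{i+\Gamma}$ as an element of $A^\Gamma$ and call it the $\Gamma$-context of the site $i$.

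\subsection{Markov random fields}

The model is that of \cite{CT}.
\begin{list}{}{}
\item \textbf{[Mod]}: There are a neighborhood $\Gamma_0$ and a kernel $Q$ from $A^{\Gamma_0}$ to $A$, with $q:=\min_{y,b}Q(b|y)>0$, such that for all $i\in\Z^d$ and $b\in A$
$$\PP(X_i=b\mid X_j,\ j\neq i)=Q(b|X_{i+\Gamma_0})\quad\text{a.s.}$$
No smaller neighborhood has this property.
\end{list}
The set $\Gamma_0$ is the {\it basic neighborhood}. Call $v\in\Gamma_0$ {\it essential} if $Q(\cdot|y)\neq Q(\cdot|y')$ for some $y,y'$ which differ only at $v$. Since $Q$ depends only on the essential sites, a neighborhood which contains all of them contains $\Gamma_0$. If $\Gamma\supset\Gamma_0$ and $a\in A^\Gamma$, we write $Q_a:=Q(\cdot|a_{\Gamma_0})$.

Suppose that no two sites of $I\subset\Z^d$ differ by an element of $\Gamma_0$. For $i\in I$, the law of $X_i$ given all the other sites is then a function of $X_{I^c}$. Hence
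\begin{equation}\label{coding}
\text{given $X_{I^c}$, the $X_i$, $i\in I$, are independent with laws } Q(\cdot|X_{i+\Gamma_0}).
\end{equation}

\subsection{Examples}

Every Gibbs measure of a bounded, translation invariant, finite range interaction satisfies \textbf{[Mod]}. This includes the Ising and Potts models at every positive temperature, their critical states, and their states which are not translation invariant. An i.i.d.\ field with full support satisfies \textbf{[Mod]} with $\Gamma_0=\emptyset$.

\section{Asymptotic results for the penalized pseudo-likelihood estimator}\label{sec-results}

\subsection{Penalized pseudo-likelihood method}

Let $W$ and $\Gamma\not\ni0$ be finite sets. For $a\in A^\Gamma$ and $b\in A$, let $N(a,b)$ be the number of $i\in W$ with $X_{i+\Gamma}=a$ and $X_i=b$. Put $N(a):=\sum_bN(a,b)$ and $\widehat P_a(b):=N(a,b)/N(a)$. The maximum log-pseudo-likelihood is
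$$\LPL(\Gamma,W):=\max_P\sum_{i\in W}\log P(X_i|X_{i+\Gamma})=\sum_{a,b}N(a,b)\log\widehat P_a(b),$$
where $P$ runs over all kernels from $A^\Gamma$ to $A$, and terms with a zero count are omitted.

Given windows $W_n$, penalties $\lambda_n\geq0$ and families $\mathcal N_n$ of neighborhoods, define
$$\PIC_n(\Gamma):=-\LPL(\Gamma,W_n)+\alpha^{|\Gamma|}\lambda_n,\qquad \widehat\Gamma_n\in\mathop{\arg\min}_{\Gamma\in\mathcal N_n}\PIC_n(\Gamma).$$
As in \cite{CT}, all candidates are compared on the same window. Otherwise a candidate of very large radius would win merely because its sum has few terms.

\subsection{Consistency of the estimator}

We write \textbf{[C]} for the following three assumptions.
\begin{itemize}
\item[\textbf{[C1]}] The windows are finite and nonempty, $W_1\subset W_2\subset\cdots$, and $|W_n|\to\infty$.
\item[\textbf{[C2]}] There are finite nonempty sets $D_1\subset D_2\subset\cdots$ such that every $\Gamma\in\mathcal N_n$ is contained in $D_n$. Moreover $\Gamma_0\in\mathcal N_n$ for $n$ large.
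\item[\textbf{[C3]}] With $R_n:=|D_n|$, $\ell_n:=\log\log(|W_n|+16)$ and $L_n:=\log R_n+\ell_n$,
$$\liminf_{n\to\infty}\frac{\lambda_n}{L_n}>\frac{2}{\alpha^2-1}\qquad\text{and}\qquad\frac{\lambda_n}{|W_n|}\to0 .$$
\end{itemize}

\begin{theorem}\label{thm-cons}
Under \textbf{[Mod]} and \textbf{[C]}, almost surely, $\Gamma_0$ is the unique minimizer of $\PIC_n$ over $\mathcal N_n$ for all $n$ large enough.
\end{theorem}

The condition on the penalty does not involve the unknown kernel $Q$.

\subsection{Optimality of the penalty}

The threshold in \textbf{[C3]} is attained by the simplest field.
\begin{list}{}{}
\item \textbf{[O]}: The $X_i$ are independent and uniform on $A$, and $W_n=[-n,n]^d\cap\Z^d$. The integers $r_n\geq1$ are nondecreasing with $r_n=o(n)$, $D_n=[-r_n,r_n]^d\cap\Z^d$, and $\mathcal N_n$ consists of all neighborhoods contained in $D_n$.
\end{list}

\begin{theorem}\label{thm-opt}
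Under \textbf{[O]}, if $\limsup_n\lambda_n/L_n<2/(\alpha^2-1)$, then almost surely $\widehat\Gamma_n\neq\Gamma_0$ for infinitely many $n$.
\end{theorem}

\section{Applications to the criterion of Csiszár and Talata}\label{sec-appli}

Suppose that $X$ is observed in finite regions $\Lambda_1\subset\Lambda_2\subset\cdots$, and that $W_n\subset\Lambda_n$. The criterion can be computed for $\Gamma$ exactly when $W_n+\Gamma\subset\Lambda_n$. Let $\mathcal N_n^{\rm all}$ be the family of all such neighborhoods. The criterion of \cite{CT} corresponds to $\lambda_n=\log|\Lambda_n|$.

\begin{proposition}\label{prop-CT}
Assume \textbf{[Mod]} and \textbf{[C1]}, that $\log|\Lambda_n|=o(|W_n|)$, and that $\Gamma_0\in\mathcal N_n^{\rm all}$ for $n$ large. Let $\lambda_n=\kappa\log|\Lambda_n|$.\\
$(i)$ If $\kappa>2/(\alpha^2-1)$, in particular if $\kappa=1$, the minimizer over $\mathcal N_n^{\rm all}$ is strongly consistent.\\
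$(ii)$ If only the members of $\mathcal N_n^{\rm all}$ of radius at most $r_n$ compete, where $r_n\uparrow\infty$ and $\log r_n=o(\log|\Lambda_n|)$, then every $\kappa>0$ gives strong consistency.\\
$(iii)$ The constant in $(i)$ cannot be lowered.
\end{proposition}

\begin{proof}
$(i)$ Fix $i_0\in W_1$. Every $\Gamma\in\mathcal N_n^{\rm all}$ lies in $D_n:=\Lambda_n-i_0$, so that $L_n=(1+o(1))\log|\Lambda_n|$ and Theorem~\ref{thm-cons} applies. The value $\kappa=1$ is covered because $2/(\alpha^2-1)\leq2/3$.

$(ii)$ Take for $D_n$ the cube of radius $r_n$. Then $L_n=o(\log|\Lambda_n|)$.

$(iii)$ In the setting \textbf{[O]}, take $r_n=\lceil n^\gamma\rceil$ with $0<\gamma<1$, and let $\Lambda_n$ be the cube of radius $n+r_n$. Then $\mathcal N_n=\mathcal N_n^{\rm all}$ and $L_n/\log|\Lambda_n|\to\gamma$. By Theorem~\ref{thm-opt}, strong consistency fails if $\kappa<2\gamma/(\alpha^2-1)$, and $\gamma$ can be taken close to $1$.
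\end{proof}

Part $(ii)$ contains the relaxation to $o(\log^{1/d}|\Lambda_n|)$ suggested in \cite{CT}, and part $(i)$ removes the bound altogether.

The theorems also give an analogue for random fields of the result of \cite{vH}. On cubes, let the candidates have radius at most $\lceil(\log n)^\beta\rceil$ with $\beta\geq0$, and let $\lambda_n=\kappa\log\log n$. The estimator is strongly consistent for every field with $\Gamma_0$ eventually among the candidates if $\kappa>2(1+d\beta)/(\alpha^2-1)$. It is not if $\kappa<2(1+d\beta)/(\alpha^2-1)$.

\section{Annex: proofs of Theorems \ref{thm-cons} and \ref{thm-opt}}\label{sec-proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $d$, $A$, $Q$ and on the auxiliary parameter $\varepsilon$ or $\eta$ when there is one. They never depend on the candidate $\Gamma$ or on the windows.

We first collect three tools.

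\begin{theorem}[{\cite[Theorem 2]{BBLM}}]\label{thm-BBLM}
Let $F$ be a bounded function of finitely many independent variables $X_j$. Let $F_j'$ be obtained from $F$ by replacing $X_j$ by an independent copy, and let $V:=\sum_j\E[(F-F_j')_+^2\mid X]$. Then, for all real $p\geq2$,
$$\|(F-\E F)_+\|_p\leq\big(3p\,\|V\|_{p/2}\big)^{1/2}.$$
\end{theorem}

The next lemma combines two known arguments: the reduction of a multinomial to binomials \cite{Ag}, and the reversed submartingale property of empirical divergences \cite{MR}.

\begin{lemma}\label{lem-multi}
Let $\eta>0$ and $s:=1/(1+2\eta)$. Let $\widehat\pi_t$ be the empirical law of the first $t$ terms of an i.i.d.\ sequence with positive law $\pi$ on $A$, and put $g(t):=t\,\KL(\widehat\pi_t\|\pi)$, $g(0):=0$. There is $C_1=C_1(\eta,\alpha)$ such that, for all integers $T\geq0$,
$$\E\exp\Big(s\max_{T\leq t\leq(1+\eta)T}g(t)\Big)\leq C_1 .$$
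\end{lemma}

\begin{proof}
Let $T\geq1$ and $s':=s(1+\eta)<1$. If $\alpha=2$, Chernoff's bound gives $\PP(g(T)>y)\leq2e^{-y}$, whence $\E e^{s'g(T)}\leq\frac{1+s'}{1-s'}$. In general, reveal the counts of the symbols one after the other. By the chain rule for relative entropy, $g(T)$ is a sum of $\alpha-1$ terms, each of which has this binomial form given the counts revealed before it. Therefore $\E e^{s'g(T)}\leq(\frac{1+s'}{1-s'})^{\alpha-1}$.

The sequence $(\widehat\pi_t)$ is a reversed martingale. By convexity, $Y_t:=\exp(\frac12s'T\,\KL(\widehat\pi_t\|\pi))$ is a reversed submartingale. For $T\leq t\leq(1+\eta)T$ we have $e^{sg(t)}\leq Y_t^2$, and Doob's inequality gives $\E\max_{t\geq T}Y_t^2\leq4\,\E Y_T^2=4\,\E e^{s'g(T)}$.
\end{proof}

The variance of a pattern count is classically expressed through the self-overlaps of the pattern; see \cite{GO} for words. We need a bound which is uniform over all shapes.

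\begin{lemma}\label{lem-overlap}
Let the $X_j$ be independent, each taking every value of $A$ with probability at least $q$. Let $B,J\subset\Z^d$ be finite and let $u\in A^B$. Then $N:=\sum_{i\in J}\one\{X_{i+B}=u\}$ satisfies
$$\mathrm{Var}\,N\leq(1+2q^{-2})\,\E N .$$
\end{lemma}

\begin{proof}
Put $Y_i:=\one\{X_{i+B}=u\}$ and let $v>0$. If $v\notin B-B$, then $Y_i$ and $Y_{i+v}$ are independent. Otherwise, since no value has probability above $1-q$,
$$\mathrm{Cov}(Y_i,Y_{i+v})\leq\E Y_iY_{i+v}\leq(1-q)^{\delta(v)}\,\E Y_i,\qquad\delta(v):=|(B+v)\setminus B|.$$
We claim that at most $t(t+1)/2$ positive elements $v$ of $B-B$ satisfy $\delta(v)\leq t$. This is clear if $|B|\leq t+1$. If not, consider the $t+1$ largest elements of $B$. One of them, say $z$, satisfies $z+v\in B$. As $z+v>z$, the site $z+v$ is also among the $t+1$ largest. So $v$ is a difference of two of these elements, which proves the claim. Consequently
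$$\sum_{v\in B-B,\,v>0}(1-q)^{\delta(v)}=\sum_{t\geq0}q(1-q)^t\,\#\{v:\delta(v)\leq t\}\leq q\sum_{t\geq0}\frac{t(t+1)}2(1-q)^t=\frac{1-q}{q^2}.$$
Summing the covariances over $i$ gives the result.
\end{proof}

\subsection{Two deviation inequalities}

In this subsection $\Gamma$ is a finite set with $\Gamma_0\subset\Gamma\not\ni0$, {\it not necessarily symmetric}, and $k:=|\Gamma|$. The windows $(W_n)$ satisfy \textbf{[C1]}. The quantity to be controlled is
\begin{equation}\label{defG}
G(\Gamma,W):=\LPL(\Gamma,W)-\sum_{i\in W}\log Q(X_i|X_{i+\Gamma_0})=\sum_{a\in A^\Gamma}N(a)\,\KL(\widehat P_a\|Q_a)\geq0 .
\end{equation}
Being a maximum of sums over $i\in W$, it is subadditive over disjoint windows.

The first inequality has the correct leading constant when $\Gamma$ is small.

\begin{proposition}\label{prop-small}
Let $\varepsilon\in(0,1)$, $x\geq0$ and $m:=\frac12|\Gamma\cup(-\Gamma)|$. With probability at least $1-e^{-x}$, for all $n$,
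$$G(\Gamma,W_n)\leq(1+\varepsilon)(m+1)\big(x+\ell_n+C\alpha^k\big).$$
\end{proposition}

\begin{proof}
Join two sites when they differ by an element of $\Gamma\cup(-\Gamma)$. Each site has $m$ neighbors smaller than itself, so every finite subgraph can be colored greedily with $m+1$ colors. By compactness the same holds for $\Z^d$. By subadditivity it is enough to bound $G(\Gamma,W_n\cap I)$ for each color class $I$.

Condition on $X_{I^c}$. The contexts of the sites of $I$ are now fixed, and so are their counts $N_n(a)$ in $W_n\cap I$. List the sites of $I$ in the order in which they enter the windows. By \eqref{coding}, the symbols at the successive occurrences of a context $a$ are i.i.d.\ with law $Q_a$, independently for different $a$. Thus
$$G(\Gamma,W_n\cap I)=\sum_ag_a(N_n(a)),$$
where the $g_a$ are independent processes of the kind considered in Lemma~\ref{lem-multi}.

Choose $\eta>0$ with $(1+\eta)(1+2\eta)\leq1+\varepsilon$. Call {\it epoch} a maximal interval of indices $n$ on which all the quantities $\lfloor\log N_n(a)/\log(1+\eta)\rfloor$, $a\in A^\Gamma$, are constant, this quantity being $-1$ when $N_n(a)=0$. The epochs are determined by $X_{I^c}$. Number them $1,2,\dots$, and let $\tau_n$ be the number of the epoch containing $n$. The counts are nondecreasing in $n$, so
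$$\tau_n\leq1+\alpha^k\Big(1+\frac{\log|W_n|}{\log(1+\eta)}\Big),\qquad\text{whence}\quad\log\tau_n\leq\ell_n+k\log\alpha+C .$$

Within one epoch, each $N_n(a)$ stays in an interval $[T_a,(1+\eta)T_a]$ with $T_a$ fixed. By Lemma~\ref{lem-multi}, independence and Markov's inequality, the maximum of $G(\Gamma,W_n\cap I)$ over the epoch exceeds $(1+2\eta)(y+\alpha^k\log C_1)$ with conditional probability at most $e^{-y}$. For the epoch number $\tau$, take
$$y=x+(1+\eta)\log\tau+\log\Big((m+1)\sum_{t\geq1}t^{-1-\eta}\Big).$$
The failure probabilities, summed over all epochs and all classes, total at most $e^{-x}$. Since $\log(m+1)+k\log\alpha\leq C\alpha^k$, the stated bound follows.
\end{proof}

The second inequality removes the factor $m+1$ in front of $\alpha^k$. It is the main step of the paper.

\begin{proposition}\label{prop-large}
Let $x\geq0$. With probability at least $1-e^{-x}$, for all $n$,
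$$G(\Gamma,W_n)\leq C\alpha^k+C(k+1)^4(x+\ell_n)^2 .$$
\end{proposition}

\begin{proof}
Let $M$ be the radius of $\Gamma_0$ plus one. By subadditivity it is enough to treat $W_n\cap I$ for each of the $M^d$ cosets $I$ of $M\Z^d$. Fix $I$ and condition on $X_{I^c}$. All expectations and norms below are conditional. By \eqref{coding}, the $X_i$, $i\in I$, are independent and take each value with probability at least $q$.

Put $K:=k+1$ and $B:=(\Gamma\cup\{0\})\cap M\Z^d$, so that $|B|\leq K$. For $i\in I$ let
$$U_i:=(X_{i+\Gamma},X_i)\in A^{\Gamma\cup\{0\}}.$$
The coordinates of $U_i$ in $B$ are random and the others are frozen. For a pattern $u=(a,b)$, let $N_n(u)$ be the number of $i\in W_n\cap I$ with $U_i=u$, and let $\mu_n(u):=\E N_n(u)$. Write $N_n(a)$ and $\mu_n(a)$ for the sums over $b$.

We shall also split $I$ into at most $K^2$ {\it subclasses}, within each of which the sets $i+B$ are pairwise disjoint. This can be done greedily because $|B-B|\leq K^2$. Within a subclass the $U_i$ are independent.

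\medskip\noindent\textit{Step 1. Conditional centering and reduction to a chi-square statistic.}

For each $i$, the variable $\one\{X_{i+\Gamma}=a\}(\one\{X_i=b\}-Q_a(b))$ has mean zero given all the sites other than $i$. Hence
\begin{equation}\label{center}
\mu_n(a,b)=Q_a(b)\,\mu_n(a).
\end{equation}
Let $\phi(y,z):=y\log(y/z)-y+z$, which satisfies $0\leq\phi(y,z)\leq(y-z)^2/z$. If $\mu_n(a)\geq1$, then \eqref{center} gives
\begin{align*}
N_n(a)\,\KL(\widehat P_a\|Q_a)&=\sum_b\phi\big(N_n(a,b),\mu_n(a,b)\big)-\phi\big(N_n(a),\mu_n(a)\big)\\
&\leq\sum_b\frac{(N_n(a,b)-\mu_n(a,b))^2}{\mu_n(a,b)},
\end{align*}
and every denominator is at least $q$. If $\mu_n(a)<1$, we use instead
$$N_n(a)\,\KL(\widehat P_a\|Q_a)\leq N_n(a)\log(1/q)\leq C+C\sum_b(N_n(a,b)-\mu_n(a,b))^2 .$$
Altogether,
\begin{equation}\label{chi}
G(\Gamma,W_n\cap I)\leq C\alpha^k+C\sum_u\frac{(N_n(u)-\mu_n(u))^2}{1+\mu_n(u)} .
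\end{equation}

\medskip\noindent\textit{Step 2. Epochs, and the mean of the statistic.}

Now call {\it epoch} a maximal interval of indices $n$ on which all the integers $\lfloor K^2\log(1+\mu_n(u))\rfloor$ are constant. The number $\tau_n$ of the epoch containing $n$ satisfies
\begin{equation}\label{tau}
\tau_n\leq1+\alpha^KK^2\log(1+|W_n|),\qquad\text{whence}\quad\log\tau_n\leq\ell_n+CK .
\end{equation}
Fix an epoch, let $n_0$ be its first index, and put $w(u):=1+\mu_{n_0}(u)$. Throughout the epoch,
\begin{equation}\label{slow}
0\leq\mu_n(u)-\mu_{n_0}(u)\leq2K^{-2}w(u).
\end{equation}
Since $\sum_u\mu_n(u)=|W_n\cap I|$, the set $W_n\cap I$ takes finitely many values on the epoch. Let $J$ be the largest of them, and let $N_J$ and $\mu_J$ be the corresponding counts and means. Define
$$F:=\max_{n\text{ in the epoch}}\Big(\sum_u\frac{(N_n(u)-\mu_n(u))^2}{w(u)}\Big)^{1/2}.$$

Fix $u$. Lemma~\ref{lem-overlap}, applied to the sites $i$ whose frozen coordinates agree with $u$, gives $\mathrm{Var}\,N_{n_0}(u)\leq Cw(u)$. The increment of $N_n(u)-\mu_n(u)$ after $n_0$ is a sum of at most $K^2$ martingales, one for each subclass. By the Cauchy--Schwarz inequality, Doob's inequality and \eqref{slow}, the mean of its maximal square is at most
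$$4K^2\big(\mu_J(u)-\mu_{n_0}(u)\big)\leq8w(u).$$
Summing over the $\alpha^K$ patterns, we obtain
\begin{equation}\label{meanF}
\E F^2\leq C\alpha^k .
\end{equation}

\medskip\noindent\textit{Step 3. Concentration of the statistic.}

The variable $F$ is a function of the independent variables $X_j$, $j\in J+B$. We bound the quantity $V$ of Theorem~\ref{thm-BBLM}. For the given configuration, choose $n$ in the epoch and a function $h$ such that
$$\sum_uh(u)^2w(u)=1\qquad\text{and}\qquad F=\sum_uh(u)\big(N_n(u)-\mu_n(u)\big).$$
Resampling $X_j$ changes $U_i$ into some $U_i'$ only if $j\in i+B$, which holds for at most $K$ sites $i$. Using the same $n$ and $h$ to bound $F_j'$ from below, we get
$$(F-F_j')_+^2\leq2K\sum_{i\in J:\,j\in i+B}\big(h(U_i)^2+h(U_i')^2\big).$$
Both $U_i$ and $U_i'$ agree with $U_i$ outside the coordinate $j-i$. Let $u^{z,b}$ denote the pattern $u$ with its coordinate $z$ set to $b$, and put $\widetilde N(u):=\sum_{z\in B}\sum_{b\in A}N_J(u^{z,b})$. Summing over $j$ gives
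\begin{equation}\label{Vbound}
V\leq4K\sum_uh(u)^2\widetilde N(u)\leq4K\max_u\frac{\widetilde N(u)}{w(u)} .
\end{equation}

Changing one random coordinate of a pattern multiplies its probability by at most $1/q$. With \eqref{slow}, this gives $\mu_J(u^{z,b})\leq3w(u)/q$. Next, a sum $S$ of independent Bernoulli variables satisfies $\E e^S\leq e^{2\E S}$. Hence $\PP(S>2\E S+y)\leq e^{-y}$, and $\|S\|_p\leq2\E S+p$ for $p\geq1$. Applying this to each subclass, we find
$$\|N_J(u^{z,b})\|_p\leq6w(u)/q+K^2p,\qquad\text{so that}\quad\|\widetilde N(u)/w(u)\|_p\leq CK^3p .$$
If $p\geq2+K\log\alpha$, taking the maximum over the $\alpha^K$ patterns increases the $L^p$ norm by a factor at most $e$. So \eqref{Vbound} yields $\|V\|_{p/2}\leq\|V\|_p\leq CK^4p$, and Theorem~\ref{thm-BBLM} yields $\|(F-\E F)_+\|_p\leq CK^2p$. By Markov's inequality and \eqref{meanF},
\begin{equation}\label{tailF}
\PP\big(F^2>C\alpha^k+CK^4p^2\big)\leq e^{-p}.
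\end{equation}

\medskip\noindent\textit{Conclusion step.}
Apply \eqref{tailF} to the epoch number $\tau$ with
$$p=x+2\log\tau+\log(2M^d)+2+K\log\alpha .$$
The failure probabilities, summed over all epochs and all cosets, total at most $e^{-x}$. The sum in \eqref{chi} is at most $F^2$, since $1+\mu_n(u)\geq w(u)$. We conclude by \eqref{tau} and the bound $K^6\leq C\alpha^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-cons}}

Write $|\Gamma_0|=2m_0$. By \textbf{[C3]} we can fix $\varepsilon\in(0,1)$ such that, for $n$ large,
\begin{equation}\label{eps}
\lambda_n>(1+\varepsilon)^3\,\frac{2}{\alpha^2-1}\,L_n .
\end{equation}
Note that $L_n\to\infty$ and $L_n=o(|W_n|)$. For a neighborhood $\Gamma\supset\Gamma_0$ and $v\in\Gamma_0$, define
$$\Gamma^v:=\big((\Gamma\setminus\{v\})-v\big)\cup\Gamma_0 .$$
This set contains $\Gamma_0$, does not contain $0$, and has at most $|\Gamma|+|\Gamma_0|$ elements.

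\medskip\noindent\textit{Step 1. Bounds which are uniform over the candidates.}

Rank the pairs $\{z,-z\}$, $z\neq0$, in the order in which they become subsets of $D_n$. A pair contained in $D_n$ has rank at most $R_n$. For a neighborhood $\Gamma\supset\Gamma_0$ contained in some $D_n$, let $x_\Gamma$ be $1+\varepsilon$ times the sum of the logarithms of the ranks of the pairs in $\Gamma\setminus\Gamma_0$. Then
$$\sum_\Gamma e^{-x_\Gamma}\leq\prod_{t\geq1}(1+t^{-1-\varepsilon})<\infty .$$
Apply Propositions~\ref{prop-small} and~\ref{prop-large} with $x=x_\Gamma+y$, both to $\Gamma$ with the windows $W_n$ and to each $\Gamma^v$ with the windows $W_n+v$. The total failure probability is at most $Ce^{-y}$. So there is an almost surely finite $\xi$ such that all these inequalities hold with $x=x_\Gamma+\xi$.

Let $\Gamma_0\subset\Gamma\subset D_n$ with $|\Gamma|=k=2m$. Then $x_\Gamma\leq(1+\varepsilon)(m-m_0)\log R_n$. We draw two consequences, both valid almost surely for all large $n$, uniformly in $\Gamma$.

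First, fix $k_0$. Proposition~\ref{prop-small} gives
\begin{equation}\label{unif1}
G(\Gamma,W_n)\leq(1+\varepsilon)^3(m+1)(m-m_0)L_n\qquad\text{if }2m_0<k\leq k_0 .
\end{equation}
Second, for every $k$,
\begin{equation}\label{unif2}
G(\Gamma,W_n)+\sum_{v\in\Gamma_0}G(\Gamma^v,W_n+v)\leq C(k+1)^8L_n+C\alpha^k\sqrt{L_n}.
\end{equation}
To see this, take $n$ so large that $\xi\leq L_n$, so that $x+\ell_n\leq C(k+1)L_n$. If $k\leq\sqrt{L_n}$, Proposition~\ref{prop-small} bounds the left-hand side by $C(k+1)^2L_n+C(k+1)\alpha^k$. If $k>\sqrt{L_n}$, Proposition~\ref{prop-large} bounds it by $C\alpha^k+C(k+1)^6L_n^2$. In both cases \eqref{unif2} follows.

\medskip\noindent\textit{Step 2. The neighborhood is not overestimated.}

Let $\Gamma\in\mathcal N_n$ strictly contain $\Gamma_0$, with $|\Gamma|=k=2m$. Since $G(\Gamma_0,W_n)\geq0$,
\begin{equation}\label{over}
\PIC_n(\Gamma)-\PIC_n(\Gamma_0)\geq(\alpha^{2m}-\alpha^{2m_0})\lambda_n-G(\Gamma,W_n).
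\end{equation}
The first term on the right is at least $\frac34\alpha^k\lambda_n$. By \eqref{eps} and \eqref{unif2}, there is a constant $k_0$ such that the right-hand side is positive for all $k>k_0$ once $n$ is large.

For $k\leq k_0$, observe that the increasing sequence $\alpha^{2j}$ has a larger average over $m_0\leq j<m$ than over $0\leq j<m$, or an equal one. Since $\alpha^{2j}\geq1+3j$, it follows that
$$\frac{\alpha^{2m}-\alpha^{2m_0}}{\alpha^2-1}=\sum_{j=m_0}^{m-1}\alpha^{2j}\geq(m-m_0)\Big(1+\frac{3(m-1)}2\Big)\geq\frac{(m-m_0)(m+1)}2 .$$
By \eqref{eps} and \eqref{unif1}, the right-hand side of \eqref{over} is again positive.

\medskip\noindent\textit{Step 3. The neighborhood is not underestimated.}

For each essential site $v$, fix $y,y'\in A^{\Gamma_0}$ which differ only at $v$ and satisfy $\|Q_y-Q_{y'}\|_1\geq2\delta$, where $\delta>0$ depends only on $Q$. Let $H_n(v)$ be the number of $i\in W_n$ whose $\Gamma_0$-context agrees with $y$ outside $v$.

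The window $W_n$ contains at least $|W_n|/|\Gamma_0|^2$ sites $i$ for which the sets $i+\Gamma_0$ are pairwise disjoint. By \textbf{[Mod]}, each of them is counted in $H_n(v)$ with conditional probability at least $q^{|\Gamma_0|}$, given the contexts of the previous ones. Hence $\PP(H_n(v)<c|W_n|)\leq e^{-c|W_n|}$. Distinct windows have distinct cardinalities, so by the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{H}
H_n(v)\geq c|W_n|\qquad\text{for all large }n .
\end{equation}

Now let $\Gamma\in\mathcal N_n$ with $\Gamma\not\supset\Gamma_0$, and put $k:=|\Gamma|$. Some essential site $v$ lies outside $\Gamma$. Put $\Delta:=\Gamma\cup\Gamma_0$, which is contained in $D_n$ for $n$ large. Let $P$ be a kernel attaining $\LPL(\Gamma,W_n)$. We regard it as a family $(P_a)_{a\in A^\Delta}$ which does not depend on $a_v$. With counts taken for $\Delta$,
$$\LPL(\Delta,W_n)-\LPL(\Gamma,W_n)=\sum_aN(a)\,\KL(\widehat P_a\|P_a).$$
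By Pinsker's inequality, $\|P_a-Q_a\|_1^2\leq4\KL(\widehat P_a\|P_a)+4\KL(\widehat P_a\|Q_a)$. Moreover $\LPL(\Delta,W_n)\leq\LPL(\Gamma_0,W_n)+G(\Delta,W_n)$. Therefore
\begin{equation}\label{under}
\LPL(\Gamma_0,W_n)-\LPL(\Gamma,W_n)\geq\frac14\sum_aN(a)\|P_a-Q_a\|_1^2-2G(\Delta,W_n).
\end{equation}

Let $e\in A^{\Delta\setminus\{v\}}$ agree with $y$ on $\Gamma_0\setminus\{v\}$. Extend $e$ to $\Delta$ by placing $y_v$ or $y_v'$ at $v$. The two extensions $a$ have the same $P_a$, so one of them satisfies $\|P_a-Q_a\|_1\geq\delta$. Let $b(e)$ be the corresponding symbol at $v$. The sum in \eqref{under} is then at least $\delta^2Z$, where $Z$ is the number of $i\in W_n$ which are counted in $H_n(v)$ and satisfy
$$X_{i+v}=b\big(X_{i+(\Delta\setminus\{v\})}\big).$$

To bound $Z$, we take $i+v$ as the central site. Its $\Delta^v$-context $a'$ determines $e=X_{i+(\Delta\setminus\{v\})}$. Let $N'$ and $\widehat P'$ be the counts and frequencies for $\Delta^v$ in the window $W_n+v$. Then
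$$Z=\sum_{a'}N'(a')\,\widehat P'_{a'}(b(e)),\qquad H_n(v)=\sum_{a'}N'(a'),$$
where both sums run over those $a'$ for which $e$ agrees with $y$. For every symbol $b$, the inequality $|t|\leq\frac q2+\frac{t^2}{2q}$ and Pinsker's inequality give
$$\widehat P'_{a'}(b)\geq q-\big|\widehat P'_{a'}(b)-Q_{a'}(b)\big|\geq\frac q2-\frac1{4q}\KL(\widehat P'_{a'}\|Q_{a'}).$$
Thus
$$Z\geq\frac q2H_n(v)-\frac1{4q}G(\Delta^v,W_n+v).$$
We insert this in \eqref{under}, and use \eqref{H} together with \eqref{unif2} applied to $\Delta$, whose size is at most $k+2m_0$. This gives
$$\PIC_n(\Gamma)-\PIC_n(\Gamma_0)\geq c|W_n|-\alpha^{2m_0}\lambda_n+\Big[\alpha^k\lambda_n-C(k+1)^8L_n-C\alpha^k\sqrt{L_n}\Big].$$
By \eqref{eps}, for $n$ large the bracket is at least $-CL_n$, uniformly in $k$. Since $\lambda_n$ and $L_n$ are $o(|W_n|)$, the right-hand side is positive for all large $n$.

\medskip\noindent\textit{Conclusion step.}
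Steps 2 and 3 cover every $\Gamma\in\mathcal N_n\setminus\{\Gamma_0\}$, with a threshold on $n$ which does not depend on $\Gamma$. The theorem is proved.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm-opt}}

Here $\Gamma_0=\emptyset$. We show that, infinitely often, some candidate $\{v,-v\}$ gains almost $2L_n$ over $\emptyset$.

Fix $\varepsilon\in(0,\frac1{10})$, and a function $f:A\to\mathbb R$ with mean $0$ and variance $1$ under the uniform law. Write $f_i:=f(X_i)$. We work along $n=n_j:=\rho^j$, where $\rho$ is a large integer depending on $\varepsilon$ and $f$. Put $\nu:=|W_n|$ and $L:=L_n$, so that $L\to\infty$ and $L=O(\log\nu)$.

Call a site even or odd according to the parity of its first coordinate. Let $\mathcal V$ be the set of odd $v\in D_n$ with positive first coordinate; then $|\mathcal V|\geq R_n/6$. For $v\in\mathcal V$, put $u_i(v):=f_{i-v}+f_{i+v}$ and
$$S(v):=\sum_{i\in W_n}f_i\,u_i(v)=\sum_{i\text{ even}}c_i(v)f_i,\qquad c_i(v):=\sum_{\pm}\big(\one_{W_n}(i)+\one_{W_n}(i\pm v)\big)f_{i\pm v}.$$
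The coefficients $c_i(v)$ are bounded and depend only on the odd sites. For $j$ large they vanish outside $W_{2n_j}$. Write $S=S'+S''$, where $S''$ collects the even sites of $W_{2n_{j-1}}$. The symbol $\sum'$ denotes a sum over the remaining even sites.

\medskip\noindent\textit{Step 1. Estimates which hold for all large $j$.}

For $j$ large, $S''(v)$ has at most $3\nu/\rho$ terms. If $\rho$ is large enough, Hoeffding's inequality, applied conditionally on the odd sites, gives
$$\PP\big(|S''(v)|>\varepsilon\sqrt{\nu L}\big)\leq2e^{-3L}.$$
The sum of these bounds over $v\in\mathcal V$ is $O(j^{-3})$.

Each of the other sums considered below has $O(\nu)$ bounded terms, involves $O(\nu)$ variables, and changes by $O(1)$ when one variable is changed. By the bounded differences inequality, it lies within $\nu^{2/3}$ of its mean except with probability $2e^{-c\nu^{1/3}}$. We have $\E c_i(v)c_i(v')=0$ for $v\neq v'$. Since $r_n=o(n)$, we also have $\sum_{i\text{ even}}\E c_i(v)^2=(4+o(1))\nu$, and the inner sites contribute at most $24\nu/\rho$ to this sum.

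Hence, for $\rho$ large, almost surely for all large $j$ and all $v\neq v'$ in $\mathcal V$,
\begin{gather}
\sigma_v^2:={\sum}'c_i(v)^2\in[(4-\varepsilon)\nu,(4+\varepsilon)\nu],\qquad\Big|{\sum}'c_i(v)c_i(v')\Big|\leq\nu^{2/3},\label{good1}\\
|S''(v)|\leq\varepsilon\sqrt{\nu L},\label{good2}
\end{gather}
and
\begin{equation}\label{good3}
\text{the sums over $W_n$ of }\ f_i,\ \ f_i^2-1,\ \ u_i(v),\ \ u_i(v)^2-2\ \text{ are at most $\nu^{2/3}$ in absolute value.}
\end{equation}

\medskip\noindent\textit{Step 2. Some $S(v)$ is large for infinitely many $j$.}

Let $\mathcal G_j$ be generated by all the odd sites and by the even sites of $W_{2n_j}$. In this step we condition on $\mathcal G_{j-1}$ and assume \eqref{good1}, which depends only on the odd sites. Let
$$\psi(t):=\log\E e^{tf_0}=\tfrac12t^2+O(|t|^3),\qquad\theta:=(1-2\varepsilon)\sqrt{L/(2\nu)},$$
where $\psi$ is computed under the uniform law, and define
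$$Y_v:=\exp\Big(\theta S'(v)-{\sum}'\psi(\theta c_i(v))\Big),\qquad E_v:=\big\{|S'(v)-\theta\sigma_v^2|\leq\varepsilon^2\sqrt{\nu L}\big\}.$$
Both $\nu\theta^3$ and $\theta^2\nu^{2/3}$ tend to $0$. Hence $\E Y_v=1$, and $\E Y_vY_{v'}=1+o(1)$ uniformly in $v\neq v'$.

Under the law tilted by $Y_v$, the sum $S'(v)$ has mean $\theta\sigma_v^2+O(L)$ and variance $O(\nu)$. By Chebyshev's inequality, $\E Y_v\one_{E_v}\to1$ uniformly in $v$. On $E_v$, for $j$ large,
$$\log Y_v\leq\big((1-2\varepsilon)^2(1+\varepsilon/4)+\varepsilon^2\big)L+o(1)\leq L .$$
So the variable $Z_j:=\sum_{v\in\mathcal V}Y_v\one_{E_v}$ satisfies $\E Z_j\geq|\mathcal V|/2$ and $\E Z_j^2\leq2|\mathcal V|^2+|\mathcal V|e^L$. Since $e^L=R_n\log(\nu+16)\leq Cj|\mathcal V|$,
$$\PP(Z_j>0\mid\mathcal G_{j-1})\geq\frac{(\E Z_j)^2}{\E Z_j^2}\geq\frac cj .$$
The variable $Z_j$ is $\mathcal G_j$-measurable. By Lévy's conditional Borel--Cantelli lemma, almost surely $Z_j>0$ for infinitely many $j$. For every large $j$ of this kind, \eqref{good1} and \eqref{good2} provide $v\in\mathcal V$ with
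\begin{equation}\label{bigS}
S(v)\geq\theta(4-\varepsilon)\nu-(\varepsilon+\varepsilon^2)\sqrt{\nu L}\geq(2\sqrt2-8\varepsilon)\sqrt{\nu L}.
\end{equation}

\medskip\noindent\textit{Conclusion step.}
Let $\widehat\pi$ be the empirical law of the symbols in $W_n$, which attains $\LPL(\emptyset,W_n)$. Put $t:=\sqrt{2L/\nu}$. For the candidate $\{v,-v\}$, use the kernel proportional to $\widehat\pi(b)\exp(tf(b)u_i(v))$. This gives
$$\LPL(\{v,-v\},W_n)-\LPL(\emptyset,W_n)\geq tS(v)-\sum_{i\in W_n}\log\sum_b\widehat\pi(b)e^{tf(b)u_i(v)} .$$
Expand the last sum to second order in $t$. By \eqref{good3}, the linear term is $O(t\nu^{1/3})=o(1)$, the quadratic term is $(1+o(1))t^2\nu=(2+o(1))L$, and the remainder is $O(\nu t^3)=o(1)$. With \eqref{bigS}, the gain is at least $(2-12\varepsilon)L$ for $j$ large. Therefore
$$\PIC_n(\{v,-v\})-\PIC_n(\emptyset)\leq(\alpha^2-1)\lambda_n-(2-12\varepsilon)L_n .$$
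If $\varepsilon$ is small enough, the assumption on $\lambda_n$ makes this negative. So $\emptyset$ fails to minimize $\PIC_n$ for infinitely many $n$.\hfill$\square$

\end{document}
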